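\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\K}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dm}{\mathrm{D}^{-}}
\newcommand{\lperp}[1]{{}^{\perp}{#1}}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
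\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Fac}{Fac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$n$-cluster tilting for gluing systems of arbitrary algebras]{Classifying $n$-cluster tilting subcategories for gluing systems of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in terms of the pieces, the $n$-cluster tilting subcategories of an algebra that is glued from finite-dimensional algebras along hereditary abutments. To each piece we attach an extension-closed subcategory of its derived category. We show that an $n$-cluster tilting subcategory of this category has a boundary value at each abutment, which is an $n$-cluster tilting subcategory of the derived category of the abutment. The $n$-cluster tilting subcategories for the glued algebra then correspond bijectively to the families whose boundary values match. The pieces may have any representation type, and the gluing graph may be infinite and may have loops and cycles. Vaso's gluing theorems for representation-directed algebras are special cases of one direction of this bijection. We also show that the theorem fails for abutments of global dimension two.
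\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Fix a field $\K$ and an integer $n\geq 2$. Iyama's higher Auslander--Reiten theory \cite{Iya07} for a $\K$-algebra $\La$ takes place in an \emph{$n$-cluster tilting subcategory}, that is, a functorially finite subcategory $\cM\subseteq\m\La$ with
\begin{align*}
\cM&=\{X\in\m\La\mid \Ext^k_\La(\cM,X)=0\text{ for }0<k<n\}\\
&=\{X\in\m\La\mid \Ext^k_\La(X,\cM)=0\text{ for }0<k<n\}.
\end{align*}
These conditions involve all $\La$-modules, so it is hard to decide whether such a subcategory exists and harder to find all of them. One would like to cut $\La$ into smaller algebras and work with each of them separately. This requires knowing what an $n$-cluster tilting subcategory leaves behind on a piece, and what two adjacent pieces must agree on.

\subsection{Previous work}
Vaso \cite{Vas21} glued two representation-directed algebras along linearly oriented subquivers of type $A$, called abutments. He also introduced \emph{$n$-fractured subcategories}, for which tilting modules over the abutments take over the role of the projective and injective modules there. In \cite{Vas20} he considered a possibly infinite tree with a representation-directed algebra at each vertex. His main theorem on gluing \cite[Theorems 1.1 and 4.29]{Vas20} says that a complete system of $n$-fractured subcategories, whose tilting modules agree along the edges, yields an $n$-cluster tilting subcategory for the glued category. With the orbit construction of Darp\"o and Iyama \cite{DI20}, he deduced the same for one representation-directed algebra glued to itself \cite[Theorem 1.4]{Vas20}. The proofs rest on a criterion from \cite{Vas19} that is special to representation-directed algebras.

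Xing \cite[Section 2]{Xin26} removed directedness in the case where two algebras with $n$-cluster tilting modules are glued at a sink and a source. Converse statements, in which one cuts at a simple module, were obtained for $n\ZZ$-cluster tilting subcategories of Nakayama algebras by Herschend, Kvamme and Vaso \cite{HKV}, and for higher Nakayama algebras in \cite{Xin26}. In a different setting, Christ \cite{Chr25} glues cluster tilting subcategories along perverse schobers on ribbon graphs.

\subsection{The results of this paper}
We remove the hypotheses on the algebras and on the graph, we allow any hereditary algebra as an abutment, and we turn the sufficient condition into a classification.

\subsubsection{A motivating example}\label{sss:example}
Let $\La$ be given by the quiver $1\to2\to3$ with the path of length two equal to zero. It is glued at the vertex $2$ from two copies of $\K(\bullet\to\bullet)$. The projective and injective modules form a $2$-cluster tilting subcategory, which does not contain the simple module $S_2$. But $S_2$ is the only basic tilting module over the abutment. So this subcategory does not come from $2$-fractured subcategories of the two pieces, and a classification needs more general boundary conditions than tilting modules.

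\subsubsection{The general situation}
We call an idempotent $e$ of an algebra $A$ a \emph{left abutment} if $eA(1-e)=0$, the algebra $eAe$ is hereditary, and $(1-e)Ae$ is an injective right $eAe$-module. A \emph{right abutment} $f$ is defined dually. Let $\cL=\m eAe$ and $\cR=\m fAf$, viewed inside $\m A$. We enlarge $\m A$ to the \emph{extended module category}
\[\cD(A)=\{Z\in\Db(A)\mid H^i(Z)\in\cL\text{ for }i>0,\ H^i(Z)\in\cR\text{ for }i<0\}.\]

\begin{theorem}\label{thm:A}
Let $\cN$ be an $n$-cluster tilting subcategory of $\cD(A)$. There is a unique $n$-cluster tilting subcategory $\partial_L\cN$ of $\Db(\cL)$ which agrees with $\cN$ on $\cL[i]$ for all $i\leq0$. There is also a unique $n$-cluster tilting subcategory $\partial_R\cN$ of $\Db(\cR)$ which agrees with $\cN$ on $\cR[i]$ for all $i\geq0$.
\end{theorem}

This is part of Theorem \ref{thm:boundary}. We call $\partial_L\cN$ and $\partial_R\cN$ the \emph{boundary values} of $\cN$.

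Now let $G$ be any quiver. A \emph{gluing system} on $G$ places a finite-dimensional algebra $A_v$ at each vertex $v$. For each arrow $u\to v$ it identifies a left abutment of $A_v$ with a right abutment of $A_u$; see Definition \ref{def:system}. The glued algebra $\La$ is locally bounded, and it is finite-dimensional if $G$ is finite. Every $A_v$-module is a $\La$-module by restriction. We form $\cD(A_v)$ with respect to all the abutments of $A_v$ that are glued. Our main result, proved as Theorem \ref{thm:main}, is the following.

\begin{theorem}\label{thm:B}
For every gluing system there is a bijection between
\begin{enumerate}[label=(\roman*)]
\item the families $(\cN_v)$ of $n$-cluster tilting subcategories $\cN_v\subseteq\cD(A_v)$ such that, for each arrow $u\to v$, the boundary values $\partial_R\cN_u$ and $\partial_L\cN_v$ agree on the identified abutments, and
\item the $n$-cluster tilting subcategories of $\m\La$.
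\end{enumerate}
It sends $(\cN_v)$ to the additive closure of the subcategories $\cN_v\cap\m A_v$.
\end{theorem}

Tilting modules give special boundary values, and for these the derived categories can be eliminated. Choose a tilting module over each glued abutment. Let $T_v$ and $T'_v$ be the sums of the chosen modules over the left and the right abutments of $A_v$ respectively, and put
\[\cE_v=\{X\in\m A_v\mid\Ext^1(T_v,X)=0=\Ext^1(X,T_v')\}.\]

\begin{theorem}\label{thm:C}
The $n$-cluster tilting subcategories of $\m\La$ that contain the chosen tilting modules correspond bijectively to the families $(\cX_v)$, where $\cX_v$ is functorially finite in $\m A_v$, contains $T_v\oplus T'_v$, and is $n$-cluster tilting in $\cE_v$.
\end{theorem}

This is Corollary \ref{cor:fractured}. Take representation-directed pieces, abutments of linear type $A$, and a tree or a single loop for $G$. Then one direction of the bijection gives the $n$-cluster tilting subcategories of \cite[Theorems 1.1 and 1.4]{Vas20}; see Remark \ref{rem:Vaso}. Our proof uses neither limits of categories nor covering theory.

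\subsubsection{A motivating example revisited}
The $n$-cluster tilting subcategories of $\Db(\K)$ are the $n$ subcategories $\add\{\K[j]\mid j\equiv i\bmod n\}$. The tilting module corresponds to $i=0$, whereas the boundary value in Section \ref{sss:example} is $i=1$. More generally, a linear abutment with $h$ vertices has $\frac1{h+1}\binom{2h}{h}$ basic tilting modules, but $\frac1{h+1}\binom{n(h+1)}{h}$ possible boundary values \cite{FR05,Tho07}. Every possible boundary value over every hereditary algebra occurs (Example \ref{ex:all}). The hypothesis that abutments are hereditary cannot be weakened to global dimension at most two, for any $n$ (Example \ref{ex:sharp}).

Section \ref{sec:prelim} contains a criterion for cluster tilting in hereditary derived categories. In Section \ref{sec:local} we study a single piece, and in Section \ref{sec:gluing} we prove the main theorem. Applications and examples follow in Sections \ref{sec:appl} and \ref{sec:examples}.

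\section{Preliminaries}\label{sec:prelim}

\subsection{Background and notation}
Until Section \ref{sec:gluing}, algebras are basic and finite-dimensional over $\K$. Each comes with a complete set of primitive orthogonal idempotents, called its \emph{vertices}. Modules are finite-dimensional right modules, and $D=\Hom_\K(-,\K)$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. Indecomposables are counted up to isomorphism.

We write $\Db(A)$ and $\Dm(A)$ for the bounded and the bounded above derived category of $\m A$, and we put $\Ext^k(X,Y)=\Hom(X,Y[k])$. For a class $\cX$ of objects let
\[\cX^\perp=\{Y\mid\Ext^k(\cX,Y)=0\text{ for }0<k<n\},\]
and define $\lperp\cX$ dually. We call $\cX$ \emph{rigid} if $\cX\subseteq\cX^\perp$. Let $\cE\subseteq\Db(A)$ be closed under extensions. A subcategory $\cX\subseteq\cE$ is \emph{$n$-cluster tilting} in $\cE$ if it is functorially finite in $\cE$ and $\cX=\cE\cap\cX^\perp=\cE\cap\lperp\cX$.

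If $X$ is a module, then we say that $X[i]$ has \emph{degree} $i$. For a subcategory $\cX$ consisting of sums of shifted modules, $\cX_{\leq i}$ denotes the additive closure of its indecomposables of degree at most $i$. The symbols $\cX_{<i}$, $\cX_{\geq i}$, $\cX_{>i}$, $\cX_{[i,j]}$ and $\cX_i$ are used in the same way. In particular $\cX_0=\cX\cap\m A$.

\subsection{Cluster tilting in hereditary derived categories}
Let $C$ be a hereditary algebra. Every object of $\Dm(C)$ is the sum of its shifted cohomology modules, and a nonzero morphism between indecomposables raises the degree by $0$ or $1$. A $C$-module without self-extensions has at most as many nonisomorphic indecomposable summands as $C$ \cite{Bon81}. Hence a rigid subcategory of $\Db(C)$ has finitely many indecomposables in each degree, and so it is functorially finite.

Let $\nu_n=(-\otimes^{\mathrm L}_CDC)[-n]$. Serre duality \cite{Hap88} gives
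\begin{equation}\label{eq:serre}
\Ext^k(X,Y)\cong D\Ext^{n-k}(Y,\nu_nX).
\end{equation}
Thus $\cX^\perp=\nu_n(\lperp\cX)$, and every $n$-cluster tilting subcategory $\cU\subseteq\Db(C)$ satisfies $\nu_n\cU=\cU$. The functor $\nu_n$ lowers the degree of a shifted projective by $n$, and the degree of any other indecomposable by $n-1$. Put
\[\cF=\add\bigl(\Db(C)_{[0,n-2]},\,C[n-1]\bigr).\]
An indecomposable $W$ lies in $\cF$ if and only if $\deg W\geq0>\deg\nu_nW$. So every $\nu_n$-orbit of indecomposables meets $\cF$ exactly once. Note that $\Ext^k(\cF,\cF)=0$ for $k\geq n$. For $S\in\cF$ we put $\cU_S=\add\{\nu_n^aS\mid a\in\ZZ\}$. The next lemma is known, see \cite[Proposition 2.4]{BRT11}; we include the short proof.

\begin{lemma}\label{lem:silting}
Let $S\in\cF$ be rigid.
\begin{enumerate}[label=(\alph*)]
\item An object $W\in\cF$ lies in $\cU_S^\perp$ if and only if $W\in S^\perp\cap\lperp S$.
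\item If $\thick S=\Db(C)$, then $\cU_S$ is $n$-cluster tilting in $\Db(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For degree reasons $\Ext^k(\nu_n^a\cF,\cF)=0$ when $a,k\geq1$. By \eqref{eq:serre} we have $\Ext^k(\nu_n^aS,W)\cong D\Ext^{n-k}(\nu_n^{-a-1}W,S)$. So for $0<k<n$ this space can be nonzero only for $a=0$ and $a=-1$, which give the two conditions.

(b) By (a) and \eqref{eq:serre}, $\cU_S$ is rigid and $\cU_S^\perp=\lperp{\cU_S}$. It remains to show that any $W\in\cF\cap\cU_S^\perp$ lies in $\add S$. We have $\Ext^k(S,S)=\Ext^k(S,W)=\Ext^k(W,S)=0$ for all $k>0$. In particular $S$ is silting, so $W$ is a summand of an object in $\add S[-a]*\cdots*\add S[a]$ for some $a$, where $*$ denotes extensions \cite[Section 2]{AI12}. Since $\Hom(S[j],W)=0$ for $j<0$, it is a summand of an object in $\add S*\cdots*\add S[a]$. Since $\Hom(W,S[j])=0$ for $j>0$, it lies in $\add S$.
\end{proof}

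The following criterion says that maximality only has to be tested in degree zero. Its proof adapts Bongartz's completion argument \cite{Bon81}.

\begin{lemma}\label{lem:criterion}
Let $\cO\subseteq\Db(C)_{[0,n-1]}$ be a rigid subcategory with $\m C\cap\cO^\perp\subseteq\cO$. Then $\cU=\add\bigcup_{a\in\ZZ}\nu_n^a\cO$ is $n$-cluster tilting in $\Db(C)$, and $\cU\cap\cF\subseteq\cO$.
\end{lemma}

\begin{proof}
Write $\cO\cap\cF=\add S$. If $W\in\cO$ is indecomposable and not in $\cF$, then $\nu_nW$ is a module. It lies in $\cO^\perp$ by \eqref{eq:serre}, hence in $\add S$. Therefore $\cU=\cU_S$ and $\cU\cap\cF=\add S$. By Lemma \ref{lem:silting}(b) it suffices to prove that $C\in\thick S$.

Put $Z_0=C[n-1]$. For $0\leq j\leq n-2$ choose a triangle
\[Z_{j+1}\to S_j\to Z_j\to Z_{j+1}[1]\]
in which $S_j\to Z_j$ is a minimal right $\add S$-approximation. If $Z_j$ lies in degrees $\geq d$, then $S_j$ lies in degrees $\geq d-1$ by minimality, and hence so does $Z_{j+1}$. Thus $Z_{n-1}=B\oplus B'$, where $B$ is a module and $B'$ lies in positive degrees. Induction on $j$ gives $\Ext^k(S,Z_j)=0$ for $1\leq k\leq j$, so $B\in S^\perp$.

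Composing the connecting morphisms gives a triangle $C\to Z_{n-1}\to V\to C[1]$, where $V$ is an iterated extension of objects of $\add S[-j]$ with $j\geq0$. Both $C$ and $V$ lie in $\lperp S$, so $B\in\lperp S$. By Lemma \ref{lem:silting}(a) we get $B\in\cU^\perp\subseteq\cO^\perp$, and hence $B\in\add S$. Since $\Hom(C,B')=0$, the cone of $C\to B$ is a summand of $V\in\thick S$. It follows that $C\in\thick S$.
\end{proof}

\section{Extended module categories and their boundary values}\label{sec:local}

\subsection{Abutments}

\begin{definition}\label{def:abutment}
A sum $e$ of distinct vertices of an algebra $A$ is a \emph{left abutment} if $eA(1-e)=0$, the algebra $eAe$ is hereditary, and $(1-e)Ae$ is an injective right $eAe$-module. A \emph{right abutment} of $A$ is a left abutment of $A^{\mathrm{op}}$.
\end{definition}

The support of a left abutment in the sense of \cite[Definition 4.1]{Vas20} is a subquiver $1\to\cdots\to h$ without relations. No arrow leaves it, and arrows enter it only at $1$. So $(1-e)Ae$ is a quotient of a sum of copies of the projective-injective $eAe$-module, and is injective. Thus Definition \ref{def:abutment} includes this case.

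For the rest of the section we fix an algebra $A$ with a left abutment $e$ and a right abutment $f$. They may be zero, and they may share vertices. Put
\begin{align*}
\cL&=\{X\in\m A\mid X=Xe\},&\cP&=\add (1-e)A,\\
\cR&=\{X\in\m A\mid X=Xf\},&\cI&=\add D(A(1-f)).
\end{align*}
The maps $a\mapsto eae$ and $a\mapsto faf$ are surjective algebra homomorphisms. They identify $\m eAe$ and $\m fAf$ with the Serre subcategories $\cL$ and $\cR$. For any module $X$, the subspace $Xe$ is its largest submodule in $\cL$.

Since $eA=eAe$, the projective objects of $\cL$ are projective $A$-modules. Hence modules in $\cL$ have projective dimension at most one, and
\begin{equation}\label{eq:restrict}
\Ext^k_A(L,X)\cong\Ext^k_{\cL}(L,Xe)\qquad(L\in\cL,\ X\in\m A).
\end{equation}
Dually, the injective objects of $\cR$ are injective $A$-modules, and modules in $\cR$ have injective dimension at most one. We may therefore regard $\bL=\Db(\cL)$ and $\bR=\Db(\cR)$ as full subcategories of $\Db(A)$.

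\begin{lemma}\label{lem:split}
Let $X\in\m A$ be indecomposable.
\begin{enumerate}[label=(\alph*)]
\item If $X\notin\cL$, then $X$ is a quotient of a module in $\cP$, and $Xe$ is injective in $\cL$. Hence $\Hom(X,\cL)=0$ and $\Ext^k(\cL,X)=0$ for $k>0$.
\item If $X\notin\cR$, then $\Hom(\cR,X)=0$ and $\Ext^k(X,\cR)=0$ for $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'=X(1-e)A$, which is a quotient of a module in $\cP$. Then $X'e$ is a quotient of a sum of copies of $(1-e)Ae$. It is injective in $\cL$ because $\cL$ is hereditary. Hence $Xe=X'e\oplus L$ for some submodule $L$, and then $X=X'\oplus L$. If $X\notin\cL$, then $X'\neq0$ and so $X=X'$. With \eqref{eq:restrict} this proves (a), and (b) is dual.
\end{proof}

\subsection{Extended module categories}

\begin{definition}
The \emph{extended module category} $\cD=\cD(A)$ consists of the objects $Z\in\Db(A)$ with $H^i(Z)\in\cL$ for $i>0$ and $H^i(Z)\in\cR$ for $i<0$.
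\end{definition}

The category $\cD$ is closed under extensions. Let $Z\in\cD$ and $i>j$. Then $H^i(Z)\in\cL$ or $H^j(Z)\in\cR$, so $\Ext^k(H^i(Z),H^j(Z))=0$ for $k\geq2$. Hence $Z$ is the sum of its shifted cohomology modules, that is,
\[\cD=\add(\bL_{<0},\ \m A,\ \bR_{>0}).\]
For the same reason, a nonzero morphism between indecomposables of $\cD$ raises the degree by $0$ or $1$.

\begin{lemma}\label{lem:D}
\begin{enumerate}[label=(\alph*)]
\item We have $\Ext^k(\cP,\cD)=0$ for $k>0$.
\item Let $X\in\cD$ be indecomposable. If $X\notin\bL_{\leq0}$, then $\Hom(X,\bL_{\leq0})=0$. If $X\notin\bR_{\geq0}$, then $\Ext^k(X,\bR_{\geq0})=0$ for $k>0$.
\item Every indecomposable module $Y\notin\cR$ lies in $(\bL_{<0})^\perp\cap(\bR_{\geq n-1})^\perp$.
\item Let $Z''\to Z'\xrightarrow{\varphi}Z\to Z''[1]$ be a triangle with $Z,Z'\in\cD$. If $\Hom(\cP,\varphi)$ is surjective, then $Z''\in\cD$.
\item A rigid subcategory $\cN\subseteq\cD$ is functorially finite in $\cD$ if and only if $\cN_0$ is functorially finite in $\m A$.
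\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Ext^k((1-e)A,Z)=H^k(Z)(1-e)$. Parts (b) and (c) follow from Lemma \ref{lem:split} and the bounds on projective and injective dimension. Part (d) follows from the long exact cohomology sequence, since the hypothesis says that the cokernel of $H^0(\varphi)$ lies in $\cL$.

(e) The categories $\cN\cap\bL$ and $\cN\cap\bR$ have finitely many indecomposables in each degree. Hence $\cN_{<0}$ and $\cN_{>0}$ are functorially finite in $\cD$. Let $Z\in\cD$ be indecomposable of nonzero degree. By Lemma \ref{lem:split}, an indecomposable module with a nonzero morphism to or from $Z$ lies in $\cR$ or in $\cL$. So $Z$ has left and right $\cN_0$-approximations, and the ``if'' part follows. Conversely, $\Hom(\m A,\cN_{<0})=0=\Hom(\cN_{>0},\m A)$. So the degree zero part of a left or right $\cN$-approximation of a module is an $\cN_0$-approximation.
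\end{proof}

\subsection{Boundary values}
The inclusion $\Dm(\cL)\to\Dm(A)$ is fully faithful and has the left adjoint
\[t=-\otimes_A^{\mathrm L}eAe.\]
The functor $t$ vanishes on $\cP$, is the identity on $\bL$, and does not lower degrees. For a class of objects $\cX\subseteq\cD$, let $t\cX\subseteq\bL$ be the additive closure of the indecomposable summands of the objects $tX$ with $X\in\cX$. By adjunction and Lemma \ref{lem:D}(b), for every subcategory $\cX\subseteq\cD$ we have
\begin{equation}\label{eq:t}
\bL\cap\cX^\perp=\bL\cap(t\cX)^\perp\qquad\text{and}\qquad(t\cX)_{\leq0}=\cX\cap\bL_{\leq0}.
\end{equation}
The main point is that $t$ preserves rigidity in degrees below $n$.

\begin{lemma}\label{lem:transfer}
Let $\cX,\cX'\subseteq\cD$ be subcategories with $\cX'\subseteq\cX^\perp$ and $\cP\subseteq\cX^\perp$. Then $(t\cX')_{<n}\subseteq((t\cX)_{<n})^\perp$.
\end{lemma}

\begin{proof}
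Let $X\in\cX$ and $X'\in\cX'$. Let $L[i]$ and $L'[j]$ be indecomposable summands of $tX$ and $tX'$, where $L,L'\in\cL$ and $i,j<n$. Take $\xi\colon L[i]\to L'[j+k]$ with $0<k<n$. By adjunction, it suffices to show that the composite
\[\bar\xi\colon X\to tX\to L[i]\xrightarrow{\xi}L'[j+k]\]
is zero. If $j\leq0$, then $L'[j]\in\cX'$ by \eqref{eq:t}, and we are done. So let $j\geq1$. Since $\cL$ is hereditary, we may assume that $j+k\leq i+1\leq n$.

Put $Z_0=X'$ and choose triangles $Z_{l+1}\to P_l\to Z_l\to Z_{l+1}[1]$ with right $\cP$-approximations $P_l\to Z_l$. Then $Z_l\in\cD$ by Lemma \ref{lem:D}(d), and $tZ_l\cong tX'[-l]$. By \eqref{eq:t}, the module $L'$ is a summand of $Z_j$. Consider the exact sequences
\[\Ext^{l+k}(X,Z_l)\to\Ext^{l+k+1}(X,Z_{l+1})\to\Ext^{l+k+1}(X,P_l).\]
For $l\leq j-2$ the last term vanishes. Starting from $\Ext^k(X,Z_0)=0$, we obtain $\Ext^{j+k-1}(X,Z_{j-1})=0$. Hence the map
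\[\Ext^{j+k}(X,L')\subseteq\Ext^{j+k}(X,Z_j)\to\Ext^{j+k}(X,P_{j-1})\]
is injective. If $j+k<n$, then its target is zero. If $j+k=n$, then $i=n-1$, and the image of $\bar\xi$ factors through a morphism $L[n-1]\to P_{j-1}[n]$. That morphism is zero by Lemma \ref{lem:split}(a), because no indecomposable module in $\cP$ lies in $\cL$. In both cases $\bar\xi=0$.
\end{proof}

\begin{theorem}\label{thm:boundary}
Let $\cN$ be an $n$-cluster tilting subcategory of $\cD$. There is a unique $n$-cluster tilting subcategory $\cU=\partial_L\cN$ of $\bL$ with $\cU_{\leq0}=\cN\cap\bL_{\leq0}$. It satisfies
\begin{equation}\label{eq:flow}
\cU_{\leq n-2}\subseteq(t\cN)_{<n}\subseteq\cU.
\end{equation}
Dually, there is a unique $n$-cluster tilting subcategory $\partial_R\cN$ of $\bR$ with $(\partial_R\cN)_{\geq0}=\cN\cap\bR_{\geq0}$.
\end{theorem}

\begin{proof}
Uniqueness holds because $\cU$ is stable under $\nu_n$. By Lemma \ref{lem:D}(a) we have $\cP\subseteq\cN$, so $\cO=(t\cN)_{<n}$ is rigid by Lemma \ref{lem:transfer}. For degree reasons $\bL_{\leq0}\subseteq(\bL_{\geq n})^\perp$. Hence \eqref{eq:t} gives
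\begin{equation}\label{eq:O}
\bL_{\leq0}\cap\cO^\perp=\bL_{\leq0}\cap\cN^\perp=\bL_{\leq0}\cap\cN=\cO_{\leq0}.
\end{equation}
By \eqref{eq:serre} we have $\nu_n\cO\subseteq\bL_{\leq0}\cap\cO^\perp$, and so $\nu_n\cO\subseteq\cO$.

Since $\cL\subseteq(\bL_{<0})^\perp$, equation \eqref{eq:O} shows that Lemma \ref{lem:criterion} applies to $\cO_{\geq0}$. We obtain an $n$-cluster tilting subcategory $\cU\subseteq\bL$ with $\cU\cap\cF\subseteq\cO_{\geq0}\subseteq\cU$. Every indecomposable in $\cU_{\leq n-2}$ has the form $\nu_n^aW$ with $W\in\cU\cap\cF$ and $a\geq0$. Therefore $\cU_{\leq n-2}\subseteq\cO$. As $\cO$ is rigid and $\bL_{<0}\subseteq(\bL_{\geq n-1})^\perp$, we get $\cO_{<0}\subseteq\bL\cap\cU^\perp=\cU$. This proves \eqref{eq:flow}. Since $n\geq2$, it follows that $\cU_{\leq0}=\cO_{\leq0}=\cN\cap\bL_{\leq0}$.
\end{proof}

We finish this section with a test for $n$-cluster tilting subcategories with prescribed boundary values.

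\begin{proposition}\label{prop:test}
Let $\cU\subseteq\bL$ and $\cV\subseteq\bR$ be $n$-cluster tilting. Let $\cX\subseteq\m A$ be a functorially finite subcategory with $\cP\subseteq\cX$, $\cX\cap\cL=\cU_0$ and $\cX\cap\cR=\cV_0$. Put $\cN=\add(\cU_{<0},\cX,\cV_{>0})$ and assume that
\begin{enumerate}[label=(\roman*)]
\item an indecomposable module $Y\notin\cR$ lies in $\cX$ if and only if $Y\in(\cN_{[0,n-2]})^\perp$, and
\item $(t\cN)_{[0,n-2]}=\cU_{[0,n-2]}$.
\end{enumerate}
Then $\cN$ is $n$-cluster tilting in $\cD$, with $\partial_L\cN=\cU$ and $\partial_R\cN=\cV$.
\end{proposition}

\begin{proof}
We first show that an indecomposable $Y\in\cD$ lies in $\cN^\perp$ if and only if it lies in $\cN$. If $Y$ is a module outside $\cR$, this follows from (i) and Lemma \ref{lem:D}(c).

Let $Y\in\bR_{\geq0}$. By Lemma \ref{lem:D}(b), $Y\in\cN^\perp$ if and only if $Y\in(\cV_{\geq0})^\perp$. For degree reasons this is equivalent to $Y\in\cV^\perp$, that is, to $Y\in\cV$.

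Let $Y\in\bL_{<0}$. By \eqref{eq:t} and (ii), the categories $t\cN$ and $\cU$ agree in degrees $\leq n-2$. Also $Y\in(\bL_{\geq n-1})^\perp$. Hence $Y\in\cN^\perp$ if and only if $Y\in\cU^\perp$, that is, $Y\in\cU$.

Thus $\cN=\cD\cap\cN^\perp$, and $\cN$ is functorially finite by Lemma \ref{lem:D}(e). For the other equality we use the argument of \cite[Proposition 2.2.2]{Iya07}. Let $Z_0\in\cD\cap\lperp\cN$. Choose triangles $Z_{j+1}\to N_j\to Z_j\to Z_{j+1}[1]$ with right $\cN$-approximations $N_j\to Z_j$; they lie in $\cD$ by Lemma \ref{lem:D}(d). Then $\Ext^k(\cN,Z_j)=0$ for $1\leq k\leq j\leq n-1$, so $Z_{n-1}\in\cN$. The connecting morphisms give injections
\[\Ext^1(Z_0,Z_1)\hookrightarrow\cdots\hookrightarrow\Ext^{n-1}(Z_0,Z_{n-1})=0.\]
So the first triangle splits, and $Z_0\in\cN$. The boundary values are as stated by their definition.
\end{proof}

\section{\texorpdfstring{$n$}{n}-cluster tilting subcategories for gluing systems}\label{sec:gluing}

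\subsection{Gluing systems}

\begin{definition}\label{def:system}
Let $G$ be a quiver, possibly infinite and possibly with loops, cycles and multiple arrows. A \emph{gluing system} on $G$ consists of
\begin{itemize}
\item an algebra $A_v$ for each vertex $v$ of $G$, and
\item for each arrow $g\colon u\to v$, a nonzero left abutment $e_g$ of $A_v$, a right abutment $f_g$ of $A_u$, and an algebra isomorphism $\sigma_g\colon e_gA_ve_g\to f_gA_uf_g$ that sends vertices to vertices.
\end{itemize}
We require the following.
\begin{enumerate}[label=(\roman*)]
\item The $e_g$ are pairwise orthogonal, and so are the $f_g$. Thus the $\sigma_g$ define a partial bijection $\sigma$ on the set of all vertices of all the algebras $A_v$.
\item For each such vertex $x$, the vertex $\sigma^i(x)$ is defined for only finitely many $i\in\ZZ$.
\end{enumerate}
\end{definition}

Condition (ii) says that the vertices which get identified form a finite chain. It is automatic if no vertex belongs both to some $e_g$ and to some $f_{g'}$.

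We fix a gluing system. Put $A=\bigoplus_vA_v$, $e=\sum_ge_g$ and $f=\sum_gf_g$. If $G$ is infinite, then $A$ has no unit; we take $\m A=\bigoplus_v\m A_v$ and read expressions such as $eae$ and $(1-e)A$ componentwise. By (i), the components of $e$ and $f$ in $A_v$ are a left and a right abutment, and $eAe=\bigoplus_ge_gAe_g$. We use the notation and the results of Sections \ref{sec:prelim} and \ref{sec:local} for $A$, applying them to one component at a time. For instance, an $n$-cluster tilting subcategory of $\cD=\bigoplus_v\cD(A_v)$ is a family of $n$-cluster tilting subcategories $\cN_v\subseteq\cD(A_v)$.

The $\sigma_g$ combine to an isomorphism $\sigma\colon eAe\to fAf$. We also write $\sigma$ for the induced equivalences $\cL\to\cR$ and $\bL\to\bR$. The \emph{glued algebra} is
\[\La=\{a\in A\mid\sigma(eae)=faf\}.\]
For a vertex $x$ of $A$, let $\tilde x\in\La$ be the sum of all vertices $\sigma^i(x)$. The distinct $\tilde x$ are orthogonal idempotents, and $\La=\bigoplus\tilde x\La\tilde y$. By $\m\La$ we mean the category of finite-dimensional modules $Z$ with $Z=\bigoplus Z\tilde x$. Let
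\[F\colon\m A\to\m\La\]
be restriction of scalars. By the definition of $\La$ we have $F(\sigma L)=FL$ for $L\in\cL$. By (ii), each of $\sigma$ and $\sigma^{-1}$ can be applied to a nonzero module only finitely many times in succession. So every indecomposable $A$-module $X$ has exactly one translate $\sigma^iX$ outside $\cL$, and exactly one outside $\cR$.

\begin{lemma}\label{lem:proj}
If $x$ is a vertex of $A$ which does not belong to $e$, then left multiplication by $x$ is an isomorphism $\tilde x\La\to F(xA)$.
\end{lemma}

\begin{proof}
We have $yA=yAe$ for every vertex $y$ of $e$. Hence $a\in A$ lies in $\La$ if and only if $ya=\sigma^{-1}(\sigma(y)af)$ for all such $y$. For $a\in\tilde xA$, these equations determine $\sigma^{-1}(x)a,\sigma^{-2}(x)a,\dots$ recursively from $xa$, and they put no condition on $xa$.
\end{proof}

Every $\tilde x$ contains exactly one vertex outside $e$. So the lemma and its dual show that $\La$ is locally bounded, that its projective modules are $\add F\cP$, and that its injective modules are $\add F\cI$.

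\subsection{Modules over the glued algebra}
Define a triangle functor $\Phi$ on $\Dm(A)$ and an exact functor $\Theta$ on $\m A$ by
\[\Phi X=\sigma(tX),\qquad\Theta Y=\sigma(Ye).\]
The unit $X\to tX$ gives a natural morphism $FX\to F\Phi X$, and the inclusion $Ye\subseteq Y$ gives $F\Theta Y\subseteq FY$. By iteration we get $FX\to F\Phi^aX$ and $F\Theta^aY\subseteq FY$. Under the latter inclusion
\begin{equation}\label{eq:theta}
(\Theta^aY)x=Y\sigma^{-a}(x)
\end{equation}
for every vertex $x$, where the right side is zero if $\sigma^{-a}(x)$ is undefined.

\begin{proposition}\label{prop:ext}
For $X,Y\in\m A$ and $k\in\ZZ$, applying $F$ and composing with these morphisms gives an isomorphism
\[\eta^k_X\colon\ \bigoplus_{a\geq0}\Ext_A^k(\Phi^aX,Y)\ \oplus\ \bigoplus_{a\geq1}\Ext_A^k(X,\Theta^aY)\longrightarrow\Ext^k_\La(FX,FY).\]
\end{proposition}

\begin{proof}
Fix $Y$ and denote the left side by $E^k(X)$. Both sides turn short exact sequences in the variable $X$ into long exact sequences, and $\eta$ is compatible with them. Both sides vanish for $k<0$.

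First let $X=xA\in\cP$. Then $\Phi X=0$ and $FX\cong\tilde x\La$. So both sides vanish for $k>0$. By \eqref{eq:theta}, the map $\eta_X^0$ is the equality $\bigoplus_{a\geq0}Y\sigma^{-a}(x)=Y\tilde x$.

Next let $X\in\cL$. Then $\Phi X=\sigma X$. For $a\geq0$ we have
\[\Ext^k(\Phi^{a+1}X,Y)=\Ext^k(\Phi^a\sigma X,Y),\qquad\Ext^k(X,\Theta^aY)\cong\Ext^k(\sigma X,\Theta^{a+1}Y),\]
the second by \eqref{eq:restrict}. These identify $E^k(X)$ with $E^k(\sigma X)$ and $\eta^k_X$ with $\eta^k_{\sigma X}$.

Now assume that $\eta^{k-1}$ is bijective for all modules. By the previous paragraph, it suffices to consider $\eta_X^k$ for an indecomposable $X\notin\cL$. Lemma \ref{lem:split} gives an exact sequence $0\to X'\to P\to X\to0$ with $P\in\cP$. Compare
\[E^{k-1}(P)\to E^{k-1}(X')\to E^k(X)\to E^k(P)\to E^k(X')\]
with the corresponding sequence over $\La$. The four lemma shows that $\eta^k_X$ is injective. Thus $\eta^k$ is injective for all modules, in particular for $X'$. The five lemma now shows that $\eta^k_X$ is bijective.
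\end{proof}

The next result extends the descriptions of glued module categories in \cite{IPTZ87,Vas21,Xin26}.

\begin{proposition}\label{prop:modules}
The functor $F$ is dense and preserves indecomposability. Two indecomposable modules $X,Y$ satisfy $FX\cong FY$ if and only if $Y\cong\sigma^iX$ for some $i\in\ZZ$.
\end{proposition}

\begin{proof}
Suppose that $X$ has no nonzero summand in $\cL$. By \eqref{eq:t}, the objects $\Phi^aX$ with $a\geq1$ lie in positive degrees. So Proposition \ref{prop:ext} gives
\begin{equation}\label{eq:hom}
\Hom_\La(FX,FY)=\bigoplus_{a\geq0}\Hom_A(X,\Theta^aY).
\end{equation}
By \eqref{eq:theta}, a map in the $a$-th summand sends $Xx$ into $Y\sigma^{-a}(x)$ for all $x$. Hence taking the component $\varphi_0\in\Hom_A(X,Y)$ of a morphism $\varphi$ respects composition, and an endomorphism with $\varphi_0=0$ is nilpotent. For indecomposable $X,Y\notin\cL$ it follows that $\End_\La(FX)$ is local, and that $FX\cong FY$ implies $X\cong Y$. This proves everything except density.

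Let $S$ be the simple $A$-module at a vertex $x$ outside $e$. By Lemma \ref{lem:proj}, each element of $xAx$ acts on $S$ as some element of $\La$ does, so $FS$ is simple. The projective $\La$-modules are filtered by such modules, so every simple $\La$-module has this form. By induction on length, it suffices to show that the middle term of an exact sequence
\begin{equation}\label{eq:extension}
0\to\textstyle\bigoplus_jFY_j\to Z\to FS\to0
\end{equation}
lies in the essential image of $F$. Here we may take each $Y_j$ indecomposable and outside $\cR$.

Let $Y$ be one of the $Y_j$. For $a\geq1$ the object $\Phi^aS$ is a sum of positive shifts of modules in $\cR$. Since $\Hom(\cR,Y)=0$, Proposition \ref{prop:ext} gives
\[\Ext^1_\La(FS,FY)=\bigoplus_{a\geq0}\Ext^1_A(S,\Theta^aY).\]
The functor $\Theta$ preserves injective modules. So by Lemma \ref{lem:split}(a), the sequence $(\Theta^aY)_{a\geq0}$ consists of $Y,\sigma Y,\dots,\sigma^mY$, with $\sigma^mY\notin\cL$, followed by injective modules.

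Suppose that $a<m$ and that $0\to\sigma^aY\to E\to S\to0$ does not split. Then $Ee=\sigma^aY$. Choose an indecomposable summand $E'\notin\cL$ of $E$. We have $E'e\neq0$, since otherwise $E'$ would map isomorphically onto $S$. Hence $\sigma^aY=E'e$ is injective in $\cL$, and so $\Theta^bY$ is injective for all $b>a$.

Thus at most one summand above is nonzero. So for each $j$ there is $a_j$ such that $F$ maps $\Ext^1_A(S,\sigma^{a_j}Y_j)$ onto $\Ext^1_\La(FS,FY_j)$. Therefore \eqref{eq:extension} is the image under $F$ of an extension of $S$ by $\bigoplus_j\sigma^{a_j}Y_j$.
\end{proof}

We call a subcategory $\cX\subseteq\m A$ \emph{$\sigma$-stable} if $\sigma(\cX\cap\cL)=\cX\cap\cR$. By Proposition \ref{prop:modules}, the map $\cX\mapsto F\cX$ is a bijection from the $\sigma$-stable subcategories of $\m A$ to the subcategories of $\m\La$. Its inverse takes preimages.

For a $\sigma$-stable $\cX$ we define subcategories of $\cD$ by
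\[\cX^{(0)}=\cX,\qquad\cX^{(a+1)}=\sigma\bigl((t\cX^{(a)})_{<n}\bigr),\qquad\cX^+=\add\bigcup_{a\geq0}\cX^{(a)}.\]
Since $t$ does not lower degrees, $\cX^{(a)}$ is generated by the summands of degree less than $n$ of the objects $\Phi^aX$ with $X\in\cX$. By \eqref{eq:t} and $\sigma$-stability, $(\cX^+)_0=\cX$.

\begin{lemma}\label{lem:compare}
Let $\cX\subseteq\m A$ be $\sigma$-stable.
\begin{enumerate}[label=(\alph*)]
\item For $Y\in\m A$ we have $FY\in(F\cX)^\perp$ if and only if $Y\in(\cX^+)^\perp$.
\item If $\cX$ is rigid, then $\cX$ is functorially finite in $\m A$ if and only if $F\cX$ is functorially finite in $\m\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:ext}, $FY\in(F\cX)^\perp$ if and only if $Y\in(\cX^+)^\perp$ and $\Theta^aY\in\cX^\perp$ for all $a\geq1$. So it suffices to show that $Y\in\cX^\perp$ implies $\Theta Y\in\cX^\perp$. Let $X\in\cX$ be indecomposable and $0<k<n$. If $X\notin\cR$, then $\Ext^k(X,\Theta Y)=0$ by Lemma \ref{lem:split}(b). Otherwise $X=\sigma L$ with $L\in\cX\cap\cL$, and $\Ext^k(X,\Theta Y)\cong\Ext^k(L,Y)=0$ by \eqref{eq:restrict}.

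(b) The functor $F$ has the left adjoint $-\otimes_\La A$, which preserves finite-dimensional modules because $\tilde x\La\otimes_\La A=\tilde xA$. By duality $F$ also has a right adjoint. By adjunction, $F$ therefore sends functorially finite subcategories to functorially finite subcategories.

Conversely, assume that $F\cX$ is functorially finite. Let $\cX'$ consist of the modules in $\cX$ with no nonzero summand in $\cL$, so that $F\cX'=F\cX$. For $Y\in\m A$, choose a right $F\cX$-approximation $\varphi\colon FX\to FY$ with $X\in\cX'$. Taking the components with $a=0$ in \eqref{eq:hom} shows that $\varphi_0\colon X\to Y$ is a right $\cX'$-approximation. The rigid category $\cX\cap\cL$ has finitely many indecomposables over each $A_v$. So $\cX$ is contravariantly finite, and dually it is covariantly finite.
\end{proof}

\subsection{Cutting and gluing}
We say that an $n$-cluster tilting subcategory $\cN\subseteq\cD$ is \emph{matched} if $\sigma(\partial_L\cN)=\partial_R\cN$. Read componentwise, this is the condition in Theorem \ref{thm:B}(i). We first show that every $n$-cluster tilting subcategory of $\m\La$ can be cut.

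\begin{proposition}\label{prop:cut}
Let $\cX\subseteq\m A$ be $\sigma$-stable, and assume that $F\cX$ is $n$-cluster tilting in $\m\La$. Put $\cO=(t\cX^+)_{<n}$ and $\cU=\add\bigcup_{a\in\ZZ}\nu_n^a\cO$. Then
\[\cN=\add\bigl(\cU_{<0},\ \cX,\ \sigma\cU_{>0}\bigr)\]
is a matched $n$-cluster tilting subcategory of $\cD$ with $\partial_L\cN=\cU$.
\end{proposition}

\begin{proof}
We have $\cP\subseteq\cX$ because $F\cP$ consists of projective modules. We claim that $\cX^{(b)}\subseteq(\cX^{(a)})^\perp$ for all $a,b\geq0$. For $b=0$ this is Lemma \ref{lem:compare}(a). In particular $\cP\subseteq(\cX^{(a)})^\perp$ for all $a$. For $a=0$ it follows from $\cX^{(b)}\subseteq\add(\cX,\bR_{>0})$, because modules in $\cR$ have injective dimension at most one. By Lemma \ref{lem:transfer}, the claim for $(a,b)$ implies the claim for $(a+1,b+1)$. This proves the claim.

Thus $\cX^+$ is rigid. Hence $\cO$ is rigid by Lemma \ref{lem:transfer}, and $\cX$ is functorially finite by Lemma \ref{lem:compare}(b). By \eqref{eq:t} and Lemma \ref{lem:compare}(a),
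\[\cL\cap\cO^\perp=\cL\cap(\cX^+)^\perp=\cL\cap\cX=\cO_0.\]
Lemma \ref{lem:criterion} now shows that $\cU$ is $n$-cluster tilting in $\bL$ and that $\cU_{[0,n-2]}=\cO_{[0,n-2]}$. In particular $\cU_0=\cX\cap\cL$ and $\sigma\cU_0=\cX\cap\cR$.

We apply Proposition \ref{prop:test} with $\cV=\sigma\cU$. By definition $\cX^+=\add(\cX,\sigma\cO)$, so $\cN_{[0,n-2]}=(\cX^+)_{[0,n-2]}$. Condition (i) therefore follows from Lemmas \ref{lem:D}(c) and \ref{lem:compare}(a). Since $t$ does not lower degrees and is the identity on $\bL_{<0}$, we also get
\[(t\cN)_{[0,n-2]}=(t\cX^+)_{[0,n-2]}=\cO_{[0,n-2]}=\cU_{[0,n-2]},\]
which is condition (ii).
\end{proof}

\begin{proposition}\label{prop:glue}
Let $\cN\subseteq\cD$ be a matched $n$-cluster tilting subcategory, and put $\cX=\cN_0$. Then $\cX$ is $\sigma$-stable, $\cX^+\subseteq\cN$, and $F\cX$ is $n$-cluster tilting in $\m\La$.
\end{proposition}

\begin{proof}
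Let $\cU=\partial_L\cN$. Then $\cX\cap\cL=\cU_0$ and $\cN\cap\bR_{\geq0}=\sigma\cU_{\geq0}$, so $\cX$ is $\sigma$-stable. If $\cX^{(a)}\subseteq\cN$, then $\cX^{(a+1)}\subseteq\sigma\cU_{\geq0}\subseteq\cN$ by \eqref{eq:flow}. Hence $\cX^+\subseteq\cN$.

We claim that $\cN_{[0,n-2]}\subseteq\cX^+$. This is clear in degree zero. Let $R[i]\in\cN$, with $R\in\cR$ indecomposable and $1\leq i\leq n-2$. We use induction on $i$ and, for fixed $i$, on the number of times that $\sigma^{-1}$ can be applied to $R$. We have $\sigma^{-1}R[i]\in\cU_{\leq n-2}$. By \eqref{eq:flow}, this object is a summand of $tW$ for some indecomposable $W\in\cN$, and necessarily $0\leq\deg W\leq i$. If $\deg W=i$, then \eqref{eq:t}, applied to the module $W[-i]$, shows that $W\cong\sigma^{-1}R[i]$. So $W\in\cX^+$ by induction, whether $\deg W<i$ or $\deg W=i$. Then $R[i]\in\cX^+$ by the definition of $\cX^+$. This proves the claim.

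Every indecomposable $\La$-module has the form $FY$ with $Y$ indecomposable and $Y\notin\cR$. By Lemma \ref{lem:compare}(a), the two inclusions just proved, and Lemma \ref{lem:D}(c),
\[FY\in(F\cX)^\perp\iff Y\in(\cX^+)^\perp\iff Y\in\cN^\perp\iff FY\in F\cX.\]
Thus $F\cX=\m\La\cap(F\cX)^\perp$. The duality $D$ turns $\cN$ into a matched $n$-cluster tilting subcategory for the opposite gluing system, so also $F\cX=\m\La\cap\lperp{(F\cX)}$. Finally, $F\cX$ is functorially finite by Lemmas \ref{lem:D}(e) and \ref{lem:compare}(b).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every gluing system, the map $\cN\mapsto F(\cN\cap\m A)$ is a bijection from the matched $n$-cluster tilting subcategories of $\cD$ to the $n$-cluster tilting subcategories of $\m\La$. Its inverse is given by Proposition \ref{prop:cut}.
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{prop:glue} and surjective by Proposition \ref{prop:cut}. Let $\cN$ be matched, put $\cX=\cN_0$, and let $\cO$ and $\cU$ be as in Proposition \ref{prop:cut}. Since $\cX^+\subseteq\cN$, we have $\cO\subseteq\partial_L\cN$ by \eqref{eq:flow}, and hence $\cU\subseteq\partial_L\cN$. Both are $n$-cluster tilting in $\bL$, so they are equal. Therefore $\cN=\add(\cU_{<0},\cX,\sigma\cU_{>0})$ is determined by $\cX$, and hence by $F\cX$.
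\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Fractured subcategories for arbitrary algebras}
Choose a tilting $e_gAe_g$-module for each arrow $g$, and let $\cT\subseteq\cL$ be the additive closure of these modules. Put
\[\cE=\{X\in\m A\mid\Ext^1(\cT,X)=0=\Ext^1(X,\sigma\cT)\}.\]
We call a subcategory $\cX\subseteq\m A$ \emph{$\cT$-fractured} if it is functorially finite, contains $\cT$ and $\sigma\cT$, and satisfies $\cX=\cE\cap\cX^\perp=\cE\cap\lperp\cX$. This is a separate condition on each $A_v$. We will use that a module over a hereditary algebra which has no extensions with a tilting module $T$, in either direction, lies in $\add T$.

\begin{corollary}\label{cor:fractured}
The map $\cX\mapsto F\cX$ is a bijection from the $\cT$-fractured subcategories of $\m A$ to the $n$-cluster tilting subcategories of $\m\La$ that contain $F\cT$.
\end{corollary}

\begin{proof}
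By Lemma \ref{lem:silting}, $\cU=\add\bigcup_a\nu_n^a\cT$ is $n$-cluster tilting in $\bL$, and $\cU_{[0,n-2]}=\cT$.

Let $\cX$ be $\cT$-fractured. Then $\cX\cap\cL=\cT$ and $\cX\cap\cR=\sigma\cT$. By Lemma \ref{lem:split} we have $\cP\subseteq\cE$, so $\cP\subseteq\cX$. We apply Proposition \ref{prop:test} to $\cN=\add(\cU_{<0},\cX,\sigma\cU_{>0})$, for which $\cN_{[0,n-2]}=\cX$. An indecomposable module $Y\in\cX^\perp$ outside $\cR$ lies in $\cE$ by Lemma \ref{lem:split}(b). This gives (i). For (ii), let $L[i]$ be a summand of $tX$, where $X\in\cX$, $L\in\cL$ and $1\leq i\leq n-2$. For $T\in\cT$, the spaces $\Hom(L,T)$ and $\Ext^1(L,T)$ are summands of $\Ext^i(X,T)=0$ and $\Ext^{i+1}(X,T)=0$. Since $\thick\cT=\bL$, we get $L=0$. So $\cN$ is a matched $n$-cluster tilting subcategory, and $F\cX$ is $n$-cluster tilting. As $\cX$ is $\sigma$-stable, it is determined by $F\cX$.

Conversely, let $\cN$ be matched with $F\cT\subseteq F\cN_0$, and put $\cX=\cN_0$. Then $\cX$ is rigid and functorially finite, and it contains $\cT$ and $\sigma\cT$. Hence $\cX\subseteq\cE$. Also $\partial_L\cN$ contains $\cT$, so it equals $\cU$, and $\cN_{[0,n-2]}=\cX$. Let $Y\in\cE\cap\cX^\perp$ be indecomposable. If $Y\in\cR$, then $Y\in\sigma\cT$. Otherwise $Y\in\cN^\perp$ by Lemma \ref{lem:D}(c). In both cases $Y\in\cX$. The equality $\cX=\cE\cap\lperp\cX$ is dual.
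\end{proof}

\begin{remark}\label{rem:Vaso}
We explain why this contains the gluing theorems of \cite{Vas20}; all numbers in this remark refer to that paper. A gluing system there satisfies our finiteness condition by Lemma 4.12, and the glued algebras agree by Remark 4.10(a).

Let $(\cM_v)$ be a complete $n$-fractured system with fracturings $(T^L_v,T^R_v)$. The conditions in Definition 4.27 say that the fractures restrict to tilting modules $\cT$ and $\sigma\cT$ on the glued abutments, and that the categories denoted $\cP^L$ and $\cI^R$ there are the components of $\add(\cP,\cT)$ and $\add(\cI,\sigma\cT)$. By Proposition 4.22(a1), $\cM_v$ contains $\cP^L$. The categories $\cP^L$ and $\cI^R$ have equally many indecomposables, so the bijection in Proposition 4.22(a2) shows that $\cM_v$ also contains $\cI^R$.

By Proposition 4.25, $\cM_v$ is rigid and contains every indecomposable $A_v$-module $Y\in\cM_v^\perp$ outside $\Fac T^R_v$. If instead $Y\in\cE\cap\cM_v^\perp\cap\Fac T^R_v$, then $Y$ is supported on a maximal right abutment and has no extensions with $T_v^R$ in either direction. So $Y\in\add T^R_v$. With the dual argument, we see that $\bigoplus_v\cM_v$ is $\cT$-fractured. Taking for $G$ a tree gives Theorem 1.1 there, and taking a loop gives the $n$-cluster tilting subcategory in Theorem 1.4 there.
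\end{remark}

If every abutment is a single vertex of a bound quiver algebra, then $\cT$ is projective, $\sigma\cT$ is injective, and $\cE=\m A$. We obtain the following extension of the sink--source gluing of \cite{Xin26}.

\begin{corollary}
Let $A$ be a bound quiver algebra without isolated vertices, not necessarily connected. Identify distinct sinks $x_1,\dots,x_r$ with distinct sources $y_1,\dots,y_r$ in pairs, and let $\La$ be the resulting algebra, in which all paths passing through the new vertices are zero. Then the $n$-cluster tilting subcategories of $\m A$ correspond bijectively to those of $\m\La$ that contain the simple modules at the new vertices. \qed
\end{corollary}

\subsection{Gluing copies of one algebra}
Consider a gluing system on a single loop, given by an algebra $B$, abutments $e,f$ and an isomorphism $\sigma$. Let $\La_m$ be glued from $m$ copies of $B$ along an oriented cycle, and let $\La_\infty$ be glued from copies of $B$ along the line $\ZZ$. Define a quiver $\Gamma$ as follows. Its vertices are the $n$-cluster tilting subcategories of $\Db(eBe)$. It has one arrow $\partial_L\cN\to\sigma^{-1}(\partial_R\cN)$ for each $n$-cluster tilting subcategory $\cN\subseteq\cD(B)$.

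\begin{corollary}\label{cor:periodic}
The $n$-cluster tilting subcategories of $\m\La_m$ correspond bijectively to the closed paths of length $m$ in $\Gamma$ with a chosen starting point. Those of $\m\La_\infty$ correspond to the paths indexed by $\ZZ$. Assume that $eBe$ is representation-finite, so that $\Gamma$ has a finite number $c$ of vertices. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item The category $\m\La_\infty$ has an $n$-cluster tilting subcategory if and only if $\m\La_m$ has one for some $m\leq c$.
\item The set of all $m$ for which $\m\La_m$ has an $n$-cluster tilting subcategory is eventually periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
The bijections are instances of Theorem \ref{thm:main}. A quiver with $c$ vertices has a path indexed by $\ZZ$ if and only if it has an oriented cycle of length at most $c$. This gives (a). The Boolean powers of its adjacency matrix form an eventually periodic sequence, which gives (b).
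\end{proof}

The orbit construction in \cite{DI20,Vas20} starts from an equivariant subcategory of $\m\La_\infty$. No equivariance is assumed in (a).

\section{Concrete examples}\label{sec:examples}

\subsection{Abutments with one vertex}
At an abutment with one vertex and simple module $S$, a boundary value has the form $\add\{S[j]\mid j\equiv i\bmod n\}$. We call $i\in\ZZ/n\ZZ$ its \emph{phase}.

\begin{example}\label{ex:arrow}
Let $A=\K(a\to b)$ with $e=b$ and $f=a$. The indecomposables of $\cD$ are the projective-injective module $P_a$ and the objects $Z_j$, where $Z_j=S_b[j]$ for $j\leq0$ and $Z_j=S_a[j-1]$ for $j\geq1$. For $k>0$ we have $\Ext^k(Z_j,Z_l)\neq0$ exactly when $j-l=k$. So the $n$-cluster tilting subcategories of $\cD$ are
\[\add\{P_a,Z_j\mid j\equiv i\bmod n\},\qquad i\in\ZZ/n\ZZ.\]
They have phase $i$ at $b$ and phase $i-1$ at $a$. If $b$ is not glued, then only the $Z_j$ with $j\geq0$ remain, which forces $i=0$. If $a$ is not glued, then similarly $i=1$.

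Theorem \ref{thm:main} now recovers the known answer for the radical square zero algebra of a line or an oriented cycle with $m$ arrows \cite{Vas23}. An $n$-cluster tilting subcategory exists if and only if $n$ divides $m$. In that case there is one for the line and there are $n$ for the cycle. The line with $m=n=2$ is the example of Section \ref{sss:example}.
\end{example}

\begin{example}
Let $A=\K(a\to r\leftarrow b)$ with $e=r$ and $f=a+b$. An $n$-cluster tilting subcategory of $\cD$ contains $\cP$ and $\cI$, that is, the modules $P_a$, $P_b$ and $I_r$. Since $tI_r=S_r[1]$, its phase at $r$ is $1$ by \eqref{eq:flow}. Dually, the sequences $0\to P_a\to I_r\to S_b\to0$ and $0\to P_b\to I_r\to S_a\to0$ force the phase $-1$ at $a$ and $b$. Proposition \ref{prop:test}, with $\cX=\add(P_a\oplus P_b\oplus I_r)$, shows that these phases do occur. So $\cD$ has exactly one $n$-cluster tilting subcategory, and none of its boundary values comes from a tilting module. Together with Example \ref{ex:arrow}, this accounts for the congruences on the lengths of the three rays in \cite[Proposition 6.2(b)]{Vas20}.
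\end{example}

\subsection{Repetitive algebras}
For an algebra $C$ let
\[A=\begin{pmatrix}C&DC\\0&C\end{pmatrix},\qquad f=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\]
The idempotents $e$ and $f$ satisfy all conditions on abutments, except that $C$ need not be hereditary. Gluing copies of $A$ along the line $\ZZ$ gives the repetitive algebra $\widehat C$.

\begin{example}\label{ex:all}
Let $C$ be hereditary. Then $\cP=\cI$, and $\cD$ consists of the objects $Z$ with $\Ext^k(\cP,Z)=0=\Ext^k(Z,\cP)$ for all $k>0$. Silting reduction \cite[Section 3]{IY18} gives a triangle equivalence from $\cD/[\cP]$ to $\Db(A)/\thick\cP$, and $t$ identifies the latter category with $\Db(C)$. Since $t$ is the identity on $\bL_{\leq0}$, it follows that $\partial_L$ is a bijection between the $n$-cluster tilting subcategories of $\cD$ and those of $\Db(C)$. The same holds for $\partial_R$ by duality.

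By Theorem \ref{thm:main}, every $n$-cluster tilting subcategory of $\Db(C)$ is therefore the boundary value, at a fixed copy of $C$, of exactly one $n$-cluster tilting subcategory of $\m\widehat C$. So no boundary value can be omitted from the theorem.
\end{example}

\begin{example}\label{ex:sharp}
Let $C$ be given by the quiver
\[1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4\xrightarrow{\delta}5\]
with relations $\alpha\beta=0=\gamma\delta$. It has global dimension two, and it is derived equivalent to a hereditary algebra $H$ of type $A_5$ \cite{AH81}. By Happel's theorem \cite{Hap88}, the stable category of $\m\widehat C$ is equivalent to $\Db(H)$. Every indecomposable of $\Db(H)$ lies in an Auslander--Reiten translate $\tau^j\cU_H$ of the $n$-cluster tilting subcategory $\cU_H$. Taking preimages, we see that every indecomposable $\widehat C$-module lies in some $n$-cluster tilting subcategory of $\m\widehat C$.

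Write $x_m$ for the vertex $x$ in the $m$-th copy of $C$. The maximal paths $\alpha$, $\beta\gamma$ and $\delta$ give the connecting arrows $2_m\to1_{m+1}$, $4_m\to2_{m+1}$ and $5_m\to4_{m+1}$ of $\widehat C$. The indecomposable string module
\[1_{1}\leftarrow2_0\to3_0\to4_0\leftarrow5_{-1}\]
meets three copies of $C$, so it is not a module over any single piece. Hence, for every $n\geq2$, some $n$-cluster tilting subcategory of $\m\widehat C$ is not the additive closure of modules over the pieces. Thus Theorem \ref{thm:main} becomes false if abutments of global dimension two are allowed.
\end{example}

\end{document}
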